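\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{pt}{Part}

\newcommand{\ex}{\mathbf E}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\RG}{G(\mathcal X;r)}
\newcommand{\tK}{\widetilde K}
\newcommand{\bs}{\bar s}
\newcommand{\br}{\bar\rho}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\BB}{\mathbb B}
\DeclareMathOperator{\dist}{dist}

\title{On the Probability of the Existence of Components of Growing Size in Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the probability that a random geometric graph at the connectivity threshold has a component of size $\ell$, whenever $\ell\to\infty$ and $\ell=o(\log^{5/3}n)$. For every $\ell\le n/2$ we find two terms of its logarithm, up to an additional error $O(\log n)$.
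\end{abstract}

\section{Introduction and known results on Random Geometric Graphs}

Let $\mathcal X$ consist of $n$ independent uniform points of the unit torus $[0,1)^2$. The random geometric graph $\RG$ has vertex set $\mathcal X$, and two vertices are adjacent if their distance is at most $r=r(n)$. The standard reference is~\cite{Pen03}. We put
\[
\lambda=nr^2,\qquad \mu=ne^{-\pi\lambda}.
\]
Limits are taken as $n\to\infty$, and logarithms are natural. The letters $c$ and $C$ denote positive constants which may change from line to line. We assume throughout that $\mu=\Theta(1)$, that is, $\pi\lambda=\log n+O(1)$. This is the threshold for connectivity, in the following sense (see \cite[Chapter 13]{Pen03} or \cite[Proposition 1]{DMP}).

\begin{prop}\label{prop:known}
If $\mu=\Theta(1)$, then with probability $1-o(1)$ the graph $\RG$ has only one component that is not an isolated vertex, and it is connected with probability $e^{-\mu}+o(1)$.
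\end{prop}

So a component of size $\ell$, with $2\le\ell\le n/2$, is a rare event. D\'\i az, Mitsche and P\'erez-Gim\'enez~\cite{DMP} proved that for fixed $\ell$ its probability is $\Theta(1/\log^{\ell-1}n)$. They also showed that neither allowing larger components other than the giant, nor requiring the component to be a tiny clique, changes this probability asymptotically.

The same question has been studied for a Poisson process of high intensity in $\mathbb R^d$. Alexander~\cite{Ale93} found the order of magnitude for fixed $\ell$. For large $\ell$ he estimated the probability on the exponential scale, and showed that the component is compressed and nearly spherical. Penrose and Yang~\cite{PY} identified the constant for fixed $\ell$ as a multiple integral. A second term for fixed $\ell$ was announced by Chaudron~\cite{Cha25}, and Hirsch and Owada~\cite{HO} proved large deviation principles for the number of components of a fixed size. To our knowledge, no asymptotic formula was known for any growing $\ell$.

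We give such a formula for all $\ell\to\infty$ with $\ell=o(\log^{5/3}n)$. This range includes every growing size whose probability is at least a negative power of $n$. We also estimate the logarithm of the probability for all $\ell\le n/2$. Both results contain a term of cube-root order, which comes from the fluctuations of the boundary of the component.

The closest work on these fluctuations is that of den Hollander, Jansen, Koteck\'y and Pulvirenti~\cite{HJKP} on the critical droplet of the Widom--Rowlinson model. They bound the analogous cube-root term, and derive its value under conditions deferred to a later paper. We take from them the description of a droplet by its boundary points, and its local approximation by parabolas. We use none of their results.

\section{Basic definitions and statements of results}

Let $K_\ell$ be the number of components of $\RG$ of size $\ell$. As in~\cite{DMP}, let $K'_{\eps,\ell}$ count those whose vertices all lie within distance $\eps r$ of the leftmost one. Put $\tK_\ell=\sum_{\ell\le k\le n/2}K_k$. (In~\cite{DMP} the giant component is excluded from $\tK_\ell$ by its shape rather than by its size.)

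Our results involve one absolute constant. Let $(V_t)$ be the Markov process on $[0,\infty)$ which starts at $0$, increases at unit speed, and jumps from $v$ to $v-\beta$ at rate $\beta\,d\beta$ for $0<\beta<v$. It resembles the process used by Groeneboom~\cite{Gro88} for random convex hulls. Define $\tau>0$ by
\begin{equation}\label{eq:tau}
\frac2\tau\int_0^\infty e^{-\tau t}\,\ex V_t\,dt=1 .
\end{equation}
The left-hand side decreases continuously from $\infty$ to $0$, and is at most $2/\tau^3$ because $V_t\le t$. Hence $\tau$ is well defined and $\tau\le2^{1/3}$. Numerically $\tau\approx1.13$, but we do not use this.

Given $\ell$, let $s=s_\ell>0$ be the solution of
\[
\pi\lambda\,s(1+s)=\ell .
\]
We shall see that a component of size $\ell$ typically fills a disc of radius about $sr$. Define
\[
\Phi_\ell=\frac{\mu}{(2\pi)^{3/2}\,s\sqrt{\ell(1+2s)}}
\left(\frac s{1+s}\right)^{\ell}
\exp\left(-\frac{\ell}{1+s}+2\pi\tau\left(\frac{\ell(1+s)}{\pi}\right)^{1/3}\right).
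\]
The main theorem is proved in Section~\ref{sec:main}.

\begin{thm}\label{thm:main}
Assume that $\mu=\Theta(1)$, that $\ell\to\infty$ and that $\ell=o(\log^{5/3}n)$. Then
\[
\pr(K_\ell>0)\sim\ex K_\ell\sim\Phi_\ell
\qquad\text{and}\qquad
\pr(\tK_\ell>0)\sim(1+s)\,\Phi_\ell .
\]
\end{thm}

For $\ell/\log n\to\infty$, the prefactor in $\Phi_\ell$ is proportional to $\lambda^{3/4}\ell^{-5/4}$. The exponent $5/4$ is the one predicted for large finite clusters of supercritical planar percolation by Lubensky and McKane~\cite{LM81}.

To treat all sizes, let
\[
p_\ell=\min\left\{2\sqrt{\pi\ell/\lambda},\ 2/r\right\}.
\]
In units of $r$, this is the least perimeter of a subset of the torus of area $\ell/n$. The optimal set is a disc for $\ell\le n/\pi$, and a strip for $n/\pi\le\ell\le n/2$. The next theorem is proved in Section~\ref{sec:all}.

\begin{thm}\label{thm:all}
Assume that $\mu=\Theta(1)$. For every $\eps>0$ there is a constant $C$ such that, for all large $n$ and all $1\le\ell\le n/2$,
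\[
\left|\log\pr(K_\ell>0)+\bigl(\lambda-\tau\lambda^{1/3}\bigr)p_\ell\right|\le\eps\lambda^{1/3}p_\ell+C\log n .
\]
\end{thm}

The term $\tau\lambda^{1/3}p_\ell$ dominates the error once $\ell/\log^{7/3}n\to\infty$. We do not obtain the probability up to a factor $1+o(1)$ when $\ell=\Omega(\log^{5/3}n)$. We expect that further terms appear in the exponent from that size on.

Theorem~\ref{thm:main} also shows how far the statements of~\cite{DMP} extend. The following corollary is proved in Section~\ref{sec:cor}.

\begin{cor}\label{cor}
Under the hypotheses of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item If $\ell=o(\sqrt{\log n})$, then
$\displaystyle\pr(K_\ell>0)\sim\frac{\mu\,(\ell-1)!\;e^{2\tau(\pi^2\ell)^{1/3}}}{4\pi^2\ell\,\log^{\ell-1}n}$.
\item $\pr(\tK_\ell>0)\sim\pr(K_\ell>0)$ if and only if $\ell=o(\log n)$.
\item Suppose that $\ell/\log n\to x\in[0,\infty]$, and fix $\eps>0$. Then $\pr(K'_{\eps,\ell}>0\mid K_\ell>0)$ tends to $1$ if $x<\eps(2+\eps)/4$, and to $0$ if $x>\eps(2+\eps)/4$. Given $K_\ell>0$, the probability that some component of size $\ell$ is a clique tends to $1$ if $x<3/4$, and to $0$ if $x>3/4$.
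\end{enumerate}
\end{cor}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

From now on lengths are measured in units of $r$. Thus edges have length at most $1$, and the torus has area $n/\lambda$. We write $|\cdot|$ for area or cardinality, and $\BB(x,h)$ for a disc. Point sets are assumed to be in general position. Put
\[
\bs=1+s,\qquad \kappa=\ell\bs/\pi=\lambda s\bs^2,\qquad T=\kappa^{1/3}.
\]
The hypotheses of the theorem give $s=o(\lambda^{1/3})$ and $\kappa/\bs^6=\ell/(\pi\bs^5)\to\infty$. Hence
\begin{equation}\label{eq:range}
T\to\infty,\qquad \bs^2=o(T),\qquad T^2=o(\lambda s)=o(\ell).
\end{equation}

The theorem follows from six lemmata. The first three are general estimates. The next two reduce the problem to nearly circular components, and the last one integrates over those.

For a finite set $Y$, let $H=H(Y)$ be the union of the closed unit discs centred at its points. Let $U$ be $H$ together with some components of its complement, and put $U^-=\{x:\dist(x,U^c)\ge1\}\supset Y$. The boundary $\partial U$ consists of closed curves, made of circular \emph{arcs} that meet at \emph{corners}. The centres of the arcs are the \emph{boundary points} of $U$. Traverse $\partial U$ with $U$ on the left, and let $e^{i\varphi}$ be the outer normal. Then $\varphi$ increases at unit speed along arcs, and drops by some $b\in(0,\pi)$ at each corner.

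A \emph{stick} is a segment from a point $\gamma\in\partial U$ to $\gamma-e^{i\varphi}$, where at a corner $\varphi$ runs through the whole jump. The sticks of an arc or of a corner fill a circular \emph{sector}, whose area is half its angle. The \emph{triangle} of a corner is spanned by the corner and the centres of its two arcs. We use the following facts.
\begin{enumerate}
\item[(F1)] The sectors of the arcs and the triangles of the corners lie in $H$ and have disjoint interiors. In each of them, the distance to $U^c$ is the distance to that arc or corner. This holds because the points having a given nearest point in $\overline{U^c}$ form a convex set.
\item[(F2)] A point of $U$ at distance less than $1$ from $\partial U$ lies on a stick issuing from its nearest point of $\partial U$.
\item[(F3)] If the normal angle drops from $\varphi$ to $\varphi-b$, the centre moves by $e^{i\varphi}-e^{i(\varphi-b)}$. The area element of this vector is $\sin b\,d\varphi\,db$.
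\item[(F4)] The complement of $H(Y)$ has at most $6|Y|+1$ components. Indeed, there are at most $3|Y|$ Voronoi edges, and each carries at most two corners.
\item[(F5)] The open disc whose diameter is a stick of an arc lies in $H\setminus U^-$. Hence the $h$-neighbourhood of $\partial U$ has area at most $C_h|U\setminus U^-|$.
\end{enumerate}
Call a finite set \emph{exposed} if each of its points lies on a unit circle with no point of the set inside. Every set of boundary points is exposed.

\begin{lem}\label{lem:exposed}
For a square $R$ of side $d\le1$ and any $z>0$,
\[
\sum_{m\ge0}\frac{z^m}{m!}\,\mathrm{vol}\{(x_1,\dots,x_m)\in R^m\text{ exposed}\}\le\exp\bigl(C(zd^2)^{1/3}\bigr).
\]
\end{lem}

\begin{proof}
Cut $R$ into $15^2$ equal squares. Classify the points by their square, and by the coordinate direction closest to the direction of the centre of their empty circle. The sum is at most the product of the sums over the classes.

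Consider the upward class in one small square, with the origin at its centre. Over this square, the lower half of each empty circle is a graph with second derivative less than $6$, and all points of the class lie on or below it. So after the area-preserving map $(x,y)\mapsto(x,y-3x^2)$ every point has a supporting line. The points are then in convex position in a square of side $O(d)$.

By Valtr's theorem~\cite{Val95}, $m$ uniform points in a square are in convex position with probability $\bigl(\binom{2m-2}{m-1}/m!\bigr)^2\le16^m/m!^2$. The sum for the class is therefore at most $\sum_m(Czd^2)^m/m!^3\le\exp(3(Czd^2)^{1/3})$.
\end{proof}

A \emph{sawtooth} is a function $w$ on $\mathbb R/2\pi\mathbb Z$ with mean zero and slope $1$, apart from downward jumps $\beta_1,\dots,\beta_m$ at points $0\le\theta_1<\dots<\theta_m<2\pi$. Thus $\sum\beta_i=2\pi$. Let $w_j$ be its Fourier coefficients and $\|w\|$ its $L^2$ norm, so that $\|w\|^2=2\pi\sum|w_j|^2$. Put $\|w\|_*^2=\sum_{j\ne0}|w_j|^2/j^2$. A sawtooth rises continuously through each of its values. Also, the integrals of $w-\min w$ and $\max w-w$ over a gap between jumps are at least half the square of the length of the gap. These two remarks give
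\begin{equation}\label{eq:saw}
\|w\|_\infty^3\le3\|w\|^2,\qquad \max w\ge\pi/m,\qquad\min w\le-\pi/m .
\end{equation}

Now let $Y$ lie in the plane, with $|Y|\ge2$. Let $S=S(Y)$ be $H(Y)$ with all its holes filled, and suppose that $S$ is connected. We call $\partial S$ a \emph{contour}, and write its length as $2\pi\br$, where $\br=1+\rho$. Its total turning is $2\pi$, so $\sum b_i=2\pi\rho$. If it is parametrized by $\theta=(\text{arc length})/\br$, then
\[
\varphi=\theta+\psi+\rho\,w(\theta)
\]
for a constant $\psi$ and a sawtooth $w$ with $\beta_i=b_i/\rho$.

Let $D=\pi\br^2-|S|$ be the isoperimetric deficit, and let $z_j$ be the Fourier coefficients of $e^{i\rho w}$. The curve has derivative $i\br e^{i(\theta+\psi)}e^{i\rho w}$, so it is closed exactly when $z_{-1}=0$. Hurwitz's Fourier formula for the area then gives $|S|=\pi\br^2\sum_{j\ne-1}|z_j|^2/(j+1)$. Since $\sum|z_j|^2=1$,
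\begin{equation}\label{eq:hurwitz}
D=\pi\br^2\sum_{j\ne-1}\frac j{j+1}|z_j|^2\ \ge\ \frac{\pi\br^2}2(1-|z_0|)=\frac{\br^2}4\int_0^{2\pi}(1-\cos u)\,d\theta,
\end{equation}
where $u=\rho w-\arg z_0$. For $U=S$ or $U=H$, define $a$ and $\Delta$ by
\[
|U^-|=\pi a^2,\qquad |U|=\pi(1+a)^2+\Delta .
\]

\begin{lem}\label{lem:stab}
If $U=S$, then $\Delta\ge cD/\rho$ and $0\le\rho-a\le C\Delta$. If $U=H\ne S$, then $\Delta\ge c$.
\end{lem}

\begin{proof}
The function $u$ is periodic with slope $\rho$. Hence $\rho\int(1-\cos u)\,d\theta$ is the sum of the integrals of $1-\cos x$ over the jumps of $u$. This is at least $\sum(b_i-2\sin(b_i/2))\ge\sum b_i^3/30$, so by~\eqref{eq:hurwitz}
\begin{equation}\label{eq:b3}
\sum b_i^3\le120\rho D/\br^2\le120D/\br .
\end{equation}
Let $t=1/120$, $U_t=\{x:\dist(x,U^c)\ge t\}$ and $|U|=\pi R^2$. A triangle with $b_i\le1$ contains the part of its sector within distance $t$ of the corner. By (F1) and~\eqref{eq:b3},
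\[
|U|-|U_t|\ge2\pi\br\Bigl(t-\frac{t^2}2\Bigr)+\frac{t^2}2\Bigl(2\pi\rho-\frac{120D}{\br}\Bigr)\ge2\pi Rt-\pi t^2+\frac D{240\br}.
\]
The last step uses $2\pi\br\ge2\pi R+D/\br$. On the other hand $U_t\supset U^-+\BB(0,1-t)$, so $|U_t|\ge\pi(1+a-t)^2$ by the Brunn--Minkowski inequality. Therefore $R\ge1+a$ and
\begin{equation}\label{eq:Delta}
\Delta\ge\pi(R-t)^2-\pi(1+a-t)^2\ge D/(240\br).
\end{equation}

Let $U=H\ne S$. If some $b_i>1$, we are done by~\eqref{eq:b3} and~\eqref{eq:Delta}. Otherwise all sticks of $\partial S$ lie in $H$, so by (F2) the holes are at distance at least $1$ from $\partial S$. The points of $H$ within distance $t$ of a hole then add at least $\pi t^2$ to our bound on $|U|-|U_t|$, and $\Delta\ge\pi t^2$.

Let $U=S$. Then
\begin{equation}\label{eq:DD}
\Delta+D=\pi(\rho-a)(2+\rho+a).
\end{equation}
For $\rho\ge1/20$, the bound $\Delta\ge cD/\rho$ is~\eqref{eq:Delta}. For $\rho<1/20$, (F1) gives $|S|-\pi a^2\ge\pi\br+\frac12\sum\sin b_i$. With~\eqref{eq:b3} we get $\pi a^2\le\pi\rho^2-D+\sum b_i^3/12\le\pi\rho^2-D/2$. So $\rho-a\ge D/(4\pi\rho)$, and $\Delta\ge D/(4\rho)$ by~\eqref{eq:DD}. In both cases the bounds on $\rho-a$ now follow from~\eqref{eq:DD}.
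\end{proof}

On sawteeth with $m$ jumps, for all $m\ge1$, consider the measure
\[
\nu=\delta\Bigl(\sum\beta_i-2\pi\Bigr)\prod_i\beta_i\,d\beta_i\,d\theta_i .
\]
Let $Z=\int\kappa^me^{-\kappa\|w\|^2/2}\,d\nu$. In the next lemma, $\pr$ is the probability measure with density $Z^{-1}\kappa^me^{-\kappa\|w\|^2/2}$ with respect to $\nu$. Put
\[
Q(w)=\|w\|^2+2\pi\sum_{|j|\ge2}\frac{|w_j|^2}{j^2-1},\qquad
N(w)=1+T^4\|w\|_4^4+\kappa\|w\|_*^2,
\]
and $\Omega_M=\{m+\kappa\|w\|^2\le MT\}$. By~\eqref{eq:saw}, $N=O(T)$ on $\Omega_M$.

\begin{lem}\label{lem:saw}
As $T=\kappa^{1/3}\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] $Z\sim\kappa^{1/2}e^{2\pi\tau T}$, and $\pr(\Omega_M)\to1$ if $M$ is a large constant.
\item[(b)] $\ex\exp\bigl(-\kappa(Q-\|w\|^2)/2\bigr)\to1/2$, and $\ex\exp(\kappa\|w\|_*^2)=O(1)$.
\item[(c)] There is $\eps>0$ such that $\ex[e^{\eps N};\Omega_M]=O(1)$ for each fixed $M$.
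\end{enumerate}
\end{lem}

\begin{proof}
\setcounter{pt}{0}
\begin{pt}
We prove (a). A \emph{path} is a function $v$ on an interval with slope $1$ and downward jumps $\beta_i$ at times $t_i$. Its \emph{weight} is
\[
\exp\Bigl(-\frac12\int v^2\,dt\Bigr)\prod\beta_i\,d\beta_i\,dt_i .
\]
The total jump rate of $V$ at height $v$ is $v^2/2$. Hence the weight of the positive paths with a given initial value is exactly the law of $V$ started there. After reversing time and changing sign, the same holds for negative paths with a given final value.

Between two consecutive zeros, a path consists of a positive part, one jump, and a negative part. The weight of these \emph{excursions} therefore has the following density with respect to their duration:
\[
f(t)=\int_0^t(\ex V_{t'}+\ex V_{t-t'})\,dt'\le t^2 .
\]
By~\eqref{eq:tau}, $e^{-\tau t}f(t)$ is a probability density.

For a real number $\bar w$, the function $v(t)=T(w(t/T)+\bar w)$ is a path of period $2\pi T$. The measure $\kappa^me^{-\kappa\|w+\bar w\|^2/2}\,d\nu\,d\bar w$ becomes the weight of $v$ times $\delta(\sum\beta_i-2\pi T)\,dv(0)$. Its total mass is $\kappa^{-1/2}Z$. Cutting at the zeros, we see that the paths with a zero have mass
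\begin{equation}\label{eq:renewal}
Z_0=\sum_{k\ge0}\bigl((tf)*f^{*k}\bigr)(2\pi T).
\end{equation}
The factor $t$ accounts for the position of time $0$ within its excursion. The key renewal theorem \cite[Chapter XI]{Fel71} gives $Z_0\sim e^{2\pi\tau T}$. In particular $Z\ge1$ for large $T$.

The sawteeth with $m$ jumps have $\nu$-measure $(2\pi)^{3m-1}/(m!\,(2m-1)!)$. Hence
\begin{equation}\label{eq:crude}
\int(e\kappa)^m\,d\nu\le e^{CT},
\end{equation}
and $\ex\exp(m+\kappa\|w\|^2/2)\le e^{CT}$. This gives $\pr(\Omega_M)\to1$. On $\Omega_M$, by~\eqref{eq:saw}, the path has a zero whenever $|\bar w|<\pi/(MT)$. Since $\bar w$ is an independent Gaussian variable of variance $1/(2\pi\kappa)$, we get $Z_0\sim\kappa^{-1/2}Z$.
\end{pt}

\begin{pt}
We prove (b). Let $A$ and $B$ be Fourier multipliers with real even symbols, such that $A_0=B_0=0$, $|A_j|,|B_j|\le4/j^2$ and $A_j\ge-1/2$. Define $Z_A$ and $\ex_A$ by replacing $\|w\|^2$ with $\langle w,(1+A)w\rangle$. By (a), $Z_A\ge e^{-CT}$. So by~\eqref{eq:crude}, all moments of $(m+\kappa\|w\|^2)/T$ under $\ex_A$ are bounded.

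Let $G$ be a function of mean zero, and put $g=-G'$ and $\bar g=\frac1{2\pi}\sum\beta_ig(\theta_i)$. Keep the $\theta_i$ fixed, and move the jumps with velocities $\dot\beta_i=\beta_i(g(\theta_i)-\bar g)$. The measure $\sum\beta_i\delta_{\theta_i}$ equals $d\theta-dw$. Integration by parts therefore gives $\bar g=\frac1{2\pi}\int g'w$ and
\begin{equation}\label{eq:flow}
\dot w=G+(g-\bar g)w-\int^\theta(g'w-\bar g)+\text{constant}.
\end{equation}
Take $G=Bw$, and put $\omega=\sum_{j\ne0}|w_j|/|j|$. Then $\|g\|_\infty\le C\omega$ and $\|g'\|\le C\|w\|$, and the primitive of $(1+A)w$ with mean zero is bounded by $C\omega$. Integrating the third term of~\eqref{eq:flow} by parts, we obtain
\[
\langle(1+A)w,\dot w\rangle=\langle(1+A)w,Bw\rangle+O(\omega\|w\|^2).
\]
Moreover $g(\theta)=\sum_k\beta_kB(\theta-\theta_k)$, where $B(\theta)=\frac1{2\pi}\sum_jB_je^{ij\theta}$. So the divergence of the vector field $(\dot\beta_i)$ with respect to $\nu$ is
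\[
2\sum_i(g(\theta_i)-\bar g)+2\pi B(0)-\bar g=\sum_jB_j+O(m\omega).
\]
The field is tangent to the faces of the simplex $\{\sum\beta_i=2\pi\}$. The divergence theorem thus yields
\begin{equation}\label{eq:virial}
\kappa\,\ex_A\langle(1+A)w,Bw\rangle=\sum_jB_j+O\bigl(\ex_A[(m+\kappa\|w\|^2)\,\omega]\bigr).
\end{equation}

Since $\omega\le C\|w\|$, the error is $O(1)$. Taking $B_j=j^{-2}$ shows that $\kappa\,\ex_A\|w\|_*^2=O(1)$. For every $J\ge1$ we have $\omega\le C(J^{1/2}\|w\|_*+J^{-1/2}\|w\|)$. The choice $J=T^{1/2}$ gives $\ex_A\omega^2=o(T^{-2})$, so the error in~\eqref{eq:virial} is in fact $o(1)$, uniformly in $A$ and $B$.

Suppose that $|A_j|\le2/j^2$. For $0\le t\le1$, apply~\eqref{eq:virial} to $tA$ and $B=A(1+tA)^{-1}$. This gives $\frac d{dt}\log Z_{tA}=-\sum_{j\ge1}A_j/(1+tA_j)+o(1)$, and therefore
\[
Z_A/Z\to\prod_{j\ge1}(1+A_j)^{-1}.
\]
For $A_1=0$ and $A_j=1/(j^2-1)$, $j\ge2$, the product is $1/2$. The choice $A_j=-1/(\pi j^2)$ gives the second statement in (b).
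\end{pt}

\begin{pt}
We prove (c). The generator of $V$ multiplies $e^{\tau v/4}$ by $\tau/4-\int_0^v\beta(1-e^{-\tau\beta/4})\,d\beta$. This is at most $\tau/2-\eps_0v^2$ for some $\eps_0>0$. Hence $\ex\exp(\eps_0\int_0^tV^2)\le e^{\tau t/2}$.

Let $w\in\Omega_M$ and $|\bar w|\le\kappa^{-1/2}$. Then $v$ has a zero, $|v|\le CT^{1/3}$, and $T^4\|w\|_4^4\le8T^{-1}\int v^4+O(1)$. Let $f_T$ be the density of the excursions with $|v|\le CT^{1/3}$, with the extra factor $\exp(T^{-1}\int v^4)$. On such an excursion of duration $t$, the exponent is at most $t^5/T$, and for large $T$ it is also at most $\eps_0\int v^2$. From $e^x\le1+xe^x$ we get
\[
f_T(t)\le f(t)+T^{-1}t^7e^{\tau t/2}.
\]
So for a suitable $C$, the function $e^{-(\tau+C/T)t}f_T(t)$ has integral at most $1$ and is $O(e^{-\tau t/4})$. Its renewal measure is then bounded on unit intervals, uniformly in $T$. Consequently~\eqref{eq:renewal}, with $f_T$ in place of $f$, is $O(e^{2\pi\tau T})$. By (a), $\ex[\exp(T^4\|w\|_4^4/8);\Omega_M]=O(1)$. Now use (b) and the Cauchy--Schwarz inequality.\qedhere
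\end{pt}
\end{proof}

We return to components. Let $d\sigma_m=dx_2\cdots dx_m/m!$, with $x_1=0$, be the measure on $m$-point sets up to translation. Let $q=\lambda^\ell\int e^{-\lambda|S|}\,d\sigma_\ell$, integrated over the sets for which $S$ is connected. The boundary points determine $S$, and the other points are free to lie anywhere in $S^-$. Thus
\begin{equation}\label{eq:q}
q=\sum_{m\ge2}\int\lambda^m\,\frac{(\pi\lambda a^2)^{\ell-m}}{(\ell-m)!}\,e^{-\lambda|S|}\,d\sigma_m ,
\end{equation}
where the integral runs over sets of boundary points of contours. Let $q'=\lambda^\ell\int e^{-\lambda|H|}\,d\sigma_\ell$, integrated over the sets which span a connected graph and have $H\ne S$. Finally, put
\[
\Psi(x)=\frac{(\pi\lambda x^2)^\ell}{\ell!}e^{-\pi\lambda(1+x)^2},\qquad
q^*=\frac{\lambda\,\Psi(s)\,e^{2\pi\tau T}}{2\pi s\sqrt{1+2s}} .
\]
Stirling's formula gives $nq^*/\lambda\sim\Phi_\ell$. A direct calculation gives
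\begin{equation}\label{eq:Psi}
\log\frac{\Psi(s(1+\eta))}{\Psi(s)}=2\ell\bigl(\log(1+\eta)-\eta\bigr)-\pi\lambda s^2\eta^2\le-c\,\ell\min(\eta^2,|\eta|).
\end{equation}
With $\eta=a/s-1$, define $\cE=\lambda\Delta+c\,\ell\min(\eta^2,|\eta|)$ for a small constant $c$. Call a contour \emph{typical} if $m+\cE\le MT$, where $M$ is a large constant.

\begin{lem}\label{lem:apriori}
The contours that are not typical contribute $o(q^*)$ to~\eqref{eq:q}. Moreover $q'=o(q^*)$.
\end{lem}

\begin{proof}
If $a\ge s/100$, the integrand of~\eqref{eq:q} is at most $(\ell/(\pi a^2))^m\Psi(a)e^{-\lambda\Delta}$. If $a<s/100$, it is at most $e^{\ell/50}$ times this expression with $a$ replaced by $s/100$. By~\eqref{eq:Psi}, in both cases it is at most
\begin{equation}\label{eq:z}
z^m\,\Psi(s)\,e^{-\cE},\qquad z=10^4\ell/(\pi s^2).
\end{equation}

Suppose that $(k-1)T<m+\cE\le kT$. By Lemma~\ref{lem:stab} and~\eqref{eq:range}, $\rho\le a+C\Delta\le s(2+o(1)k)$. The boundary points lie on a closed polygon of length at most $\sum b_i=2\pi\rho$. Tessellate the plane with squares of side $d=\min(1,s)$. The polygon meets a connected set of at most $C(s/d)(1+o(1)k)$ squares, and the number of such sets through a given square is at most exponential in this bound. Also $(s/d)(1+(zd^2)^{1/3})=O(T)$. By Lemma~\ref{lem:exposed}, applied with $ez$ in each square, these contours contribute at most
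\[
d^{-2}\,\Psi(s)\exp\bigl(-(k-1)T+CT(1+o(1)k)\bigr).
\]
Since $d^{-2}\Psi(s)=O(q^*)$, summing over $k>M$ proves the first statement.

For $q'$ we argue in the same way with $U=H$. By (F4), the $m$ boundary points of $H$ determine it up to $2^{6m+1}$ choices. The bound~\eqref{eq:z} still holds, and now $\cE\ge c\lambda$ by Lemma~\ref{lem:stab}. We have
\[
|H\setminus H^-|=\pi+2\pi a+\Delta\le C(\bs+\cE/\lambda).
\]
By (F5), the boundary points occupy at most $C(\bs+\cE/\lambda)$ unit squares. These lie within distance $\ell\le\lambda^2$ of the origin. So the terms with $k\le\cE<k+1$ contribute at most
\[
\Psi(s)\exp\bigl(-k+C(z^{1/3}+\log\lambda)(\bs+k/\lambda)\bigr).
\]
As $z^{1/3}\bs=O(\lambda^{2/3})$, the sum over $k\ge c\lambda$ is $o(\Psi(s))=o(q^*)$.
\end{proof}

Call a pair $(\rho,w)$ \emph{tame} if $s/2\le\rho\le2s$ and $\|w\|=O(1/T)$. Any pair defines a curve with normal angle $\theta+\psi+\rho w$, made of unit arcs. This curve is closed if and only if
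\[
\Xi(\rho,w):=\rho^{-1}\int_0^{2\pi}e^{i\theta}e^{i\rho w}\,d\theta=0 .
\]

\begin{lem}\label{lem:tame}
Typical contours are tame and satisfy $\rho\sim s$. Conversely, the curve of a tame pair with $\Xi=0$ is a contour, and its arcs have distinct centres. The set $S$ lies between two concentric discs of radii $\br\pm o(\min(1,\rho))$, and $S^-$ lies between two discs of radii $\rho\pm o(\min(1,\rho))$ with the same centre. Moreover
\begin{equation}\label{eq:D}
\pi a^2=\pi\rho^2-D,\qquad D=\tfrac12\br^2\rho^2\bigl(Q(w)+o(N(w)/\kappa)\bigr).
\end{equation}
\end{lem}

\begin{proof}
For a typical contour, Lemma~\ref{lem:stab} and~\eqref{eq:range} give $\rho\sim a\sim s$. By~\eqref{eq:hurwitz},
\[
\int(1-\cos u)\,d\theta\le C\rho\Delta/\br^2\le Cs^2/T^2=o(1).
\]
The function $u$ rises through each of its values with slope $\rho$. So the integral of $1-\cos x$ over its range is $O(s^3/T^2)=o(1)$. Hence $u$ stays within $o(1)$ of one multiple of $2\pi$, and $\|w\|^2=O(T^{-2})$.

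Now take a tame pair with $\Xi=0$. By~\eqref{eq:saw} and~\eqref{eq:range}, both $\br\rho\|w\|$ and $\rho\|w\|_\infty$ are $o(\min(1,\rho))$. With a suitable origin, the curve $\gamma$ is thus within $o(\min(1,\rho))$ of $\br e^{i(\theta+\psi)}$. The \emph{inner curve}, traced by the other end of the stick, is equally close to $\rho e^{i(\theta+\psi)}$. Both curves move in the direction $ie^{i\varphi}$, which is nearly perpendicular to the radius. So their polar angles increase, and they are positively oriented Jordan curves. In particular the centres are distinct.

The oriented boundaries of all the sectors add up to $\gamma$ minus the inner curve. Comparing winding numbers, we see that the sectors tile the ring between the two curves. The ring therefore has area $\pi(\br+\rho)$. By the argument of (F2), the inner region is at distance at least $1$ from $\gamma$. So the unit discs about the centres lie inside $\gamma$, and $\gamma$ is their contour. The inner region is $S^-$ up to a null set, and $\pi a^2=|S|-\pi(\br+\rho)=\pi\rho^2-D$. Any point of $S^-$ is at distance at least $1$ from $\gamma$, which gives the outer disc for $S^-$.

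It remains to expand $D$. Put $u=\rho w$, and write $e^{iu}=1+iu+y$ with $|y|\le u^2/2$. Since $u$ has mean zero, $|z_0|^2=1-\|u\|^2/(2\pi)+O(\|u\|_4^4)$. For $j\ne0$ we have $z_j=iu_j+y_j$, and $z_{-1}=0$ gives $|u_1|=O(\|u\|_4^2)$. Pairing $j$ with $-j$,
\[
\sum_{j\ne0,-1}\frac{|z_j|^2}{j+1}=-\sum_{|j|\ge2}\frac{|u_j|^2}{j^2-1}+O\bigl(\|u\|_4^2\|u\|_*+\|u\|_4^4\bigr).
\]
By~\eqref{eq:hurwitz}, $D=\frac12\br^2\rho^2\bigl(Q(w)+O(\rho\|w\|_4^2\|w\|_*+\rho^2\|w\|_4^4)\bigr)$. The error is $O\bigl((\rho T^{-1/2}+\rho^2T^{-1})N/\kappa\bigr)$, which is $o(N/\kappa)$ by~\eqref{eq:range}.
\end{proof}

\begin{lem}\label{lem:q}
We have $q\sim q^*$.
\end{lem}

\begin{proof}
\setcounter{pt}{0}
\begin{pt}
We first change variables. On tame contours, $d\sigma_m$ is $1/m$ times the product of the area elements of the $m$ vectors between consecutive centres, times a delta function of their sum. Use (F3), and root the contour at a uniform point instead of a uniform corner. If $t_i$ is the arc length from the root to the $i$th corner, the measure becomes
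\[
\frac{d\psi}{2\pi\br}\;\delta\bigl(i\br\rho e^{i\psi}\Xi\bigr)\prod_i\sin b_i\,db_i\,dt_i .
\]
Substitute $t_i=\br\theta_i$ and $b_i=\rho\beta_i$, and integrate over $\psi$. The result is
\[
2\pi\,\br^{m-3}\rho^{2m-3}\prod_i\frac{\sin\rho\beta_i}{\rho\beta_i}\;\delta(\Xi)\,d\rho\,d\nu .
\]
Let $m=O(T)$. The product tends to $1$, because $\sum\beta_i^3\le12\|w\|^2$. Also $\ell!/(\ell-m)!\sim\ell^m$, and $|S|=\pi(1+a)^2+2\pi(\rho-a)$ by~\eqref{eq:D}. So, up to a factor $1+o(1)$, we must integrate
\begin{equation}\label{eq:integrand}
\frac{2\pi}{(\br\rho)^3}\left(\frac{\ell\br\rho^2}{\pi a^2}\right)^m\Psi(a)\,e^{-2\pi\lambda(\rho-a)}
\end{equation}
against $\delta(\Xi)\,d\rho\,d\nu$.
\end{pt}

\begin{pt}
Next we remove the delta function. For $y\in\mathbb R^2=\mathbb C$, let $w^y$ be the sawtooth with the same $\theta_i$ and with jumps $\beta_i^y$ proportional to $\beta_i\exp(y\cdot e^{i\theta_i})$. In the coordinates $\log\beta_i$ modulo constants, this is a translation, and $\nu$ has density proportional to $\prod\beta_i^2$. Put
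\[
\xi(w)=\sum\beta_ie^{i\theta_i}=i\int e^{i\theta}w\,d\theta,\qquad\text{so that}\qquad\Xi=\xi+O(\rho\|w\|^2).
\]
The map $y\mapsto\xi(w^y)$ is the gradient of $2\pi\log\sum\beta_i\exp(y\cdot e^{i\theta_i})$, which is strictly convex for $m\ge3$. So each orbit contains at most one zero of $\xi$.

Fix a constant $M'$ much larger than $M$, and let $\mathcal B=\{w\in\Omega_{M'}:\xi(w)=0\}$. By Fubini's theorem there is a measure $\nu^\circ$ on $\mathcal B$ such that, on the orbits of $\mathcal B$,
\[
d\nu=\prod(\beta_i^y/\beta_i)^2\,dy\,d\nu^\circ .
\]
Suppose that $\|w\|=O(1/T)$ and $|y|\le1/T$. Let $G_y$ be the function of mean zero with $G_y'=-y\cdot e^{i\theta}$. Integrating~\eqref{eq:flow}, we get pointwise
\begin{equation}\label{eq:orbit}
w^y=w+G_y+O\bigl(|y|(|w|+1/T)\bigr).
\end{equation}
By~\eqref{eq:flow} again, $y\mapsto\xi(w^y)$ and $y\mapsto\Xi(\rho,w^y)$ have differential $\pi\,\mathrm{Id}+o(1)$ in this range, for $\rho\le2s$. Moreover $\rho\|w\|^2=o(\kappa^{-1/2})$ by~\eqref{eq:range}.

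It follows that for $w\in\mathcal B$ and $s/2\le\rho\le2s$ there is exactly one $y$ with $|y|\le1/T$ and $\Xi(\rho,w^y)=0$. It satisfies $|y|=o(\kappa^{-1/2})$, and the delta function contributes the factor $(1+o(1))/\pi^2$. It follows too that every typical contour is obtained in this way. By Lemmata~\ref{lem:apriori} and~\ref{lem:tame}, these contours account for $q$ up to $o(q^*)$.

Finally, for $w\in\mathcal B$ and $|y|\le L\kappa^{-1/2}$ with $L$ fixed, \eqref{eq:orbit} and $m|y|=o(1)$ give
\begin{equation}\label{eq:along}
\kappa Q(w^y)=\kappa Q(w)+\pi\kappa|y|^2+o(1),\quad N(w^y)=\Theta(N(w)),\quad\prod(\beta_i^y/\beta_i)^2\to1 .
\end{equation}
Here we used that $G_y$ is orthogonal to $w$, since $\xi(w)=0$.
\end{pt}

\begin{pt}
Now we integrate over $\rho$, with $w\in\mathcal B$ fixed. Write $Q=Q(w)$ and $N=N(w)$, and put
\[
a_0=\rho\sqrt{1-\br^2Q/(2\pi)}=s(1+\eta).
\]
As $\br^2Q=o(1/T)$, we have $da_0/d\rho\to1$, and both $\rho$ and $a$ equal $s(1+O(|\eta|)+o(1/T))$. By~\eqref{eq:D} and~\eqref{eq:along},
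\[
\left(\frac{\ell\br\rho^2}{\pi a^2}\right)^m=\kappa^me^{O(T|\eta|)+o(1)},\qquad
2\pi\lambda(\rho-a)=\frac{2\lambda D}{\rho+a}=\frac{\kappa Q}2+O(T|\eta|)+o(N).
\]
Here $T|\eta|=o(1+\ell\eta^2)$ by~\eqref{eq:range}. Also $a/a_0-1=o(\bs^2N/\kappa)=o(\sqrt{N/\ell})$, since $N=O(T)$ and $\ell\le\pi\kappa$. So $\Psi(a)=\Psi(a_0)e^{o(N+\ell\eta^2)}$ by~\eqref{eq:Psi}. Thus~\eqref{eq:integrand} equals
\[
2\pi(s\bs)^{-3}\,\kappa^me^{-\kappa Q/2}\,\Psi(a_0)\,e^{o(N+\ell\eta^2)},
\]
with uniform error terms. The quadratic part of~\eqref{eq:Psi} is $-\pi\lambda s(1+2s)\eta^2$. Laplace's method gives
\begin{equation}\label{eq:almost}
q=\frac{2\,\Psi(s)}{\pi(s\bs)^3}\sqrt{\frac s{\lambda(1+2s)}}\;Z^\circ+o(q^*),\qquad
Z^\circ=\int_{\mathcal B}\kappa^me^{-\kappa Q/2+o(N)}\,d\nu^\circ .
\end{equation}
\end{pt}

\begin{pt}
It remains to evaluate $Z^\circ$. Let $\mathcal B_L=\{w^y:w\in\mathcal B,\ |y|\le L\kappa^{-1/2}\}$. Integrating over $y$ with~\eqref{eq:along}, we obtain
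\[
\frac2\kappa\bigl(1-e^{-\pi L^2/2}\bigr)Z^\circ=Z\,\ex\bigl[e^{-\kappa(Q-\|w\|^2)/2+o(N)};\,\mathcal B_L\bigr].
\]
The set $\mathcal B_L$ is contained in some $\Omega_{M''}$, so by Lemma~\ref{lem:saw}(c) the term $o(N)$ changes the expectation by $o(1)$. It contains every $w\in\Omega_M$ with $|\xi(w)|\le L\kappa^{-1/2}$, and $|\xi|\le2\pi\|w\|_*$. So its probability is $1-O(L^{-2})-o(1)$, by Lemma~\ref{lem:saw}(a) and (b). Letting $L\to\infty$ after $n$, we get
\[
Z^\circ\sim\kappa Z/4\sim\kappa^{3/2}e^{2\pi\tau T}/4 .
\]
Since $\kappa^{3/2}=(\lambda s)^{3/2}\bs^3$, \eqref{eq:almost} becomes $q\sim q^*$.\qedhere
\end{pt}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All sizes and areas below are bounded by a power of $\lambda$. So components lift to the plane, and $n(n-1)\cdots(n-\ell+1)(1-\lambda|U|/n)^{n-\ell}\sim n^\ell e^{-\lambda|U|}$. By Lemmata~\ref{lem:apriori} and~\ref{lem:q},
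\[
\ex K_\ell\le(1+o(1))(n/\lambda)(q+q')\sim\Phi_\ell .
\]
Call a component \emph{regular} if its contour is typical and $S$ contains no other vertex. Given a typical contour, place $\ell-m$ uniform points in $S^-$. If $s\le1/4$, all the points form a clique by Lemma~\ref{lem:tame}. Otherwise they span a connected graph as soon as each of $O(\bs^2)$ suitable discs of radius $1/100$ receives a point. This fails with probability $O(\bs^2e^{-c\lambda})=o(1)$. Hence the expected number of regular components of size $\ell$ is $(1+o(1))\Phi_\ell$. In particular $\ex K_\ell\sim\Phi_\ell$.

Let $\ell_1$ be the largest $k$ with $s_k\le2s+C_1$, where $C_1$ is a large constant. The above holds for every admissible sequence of sizes, hence uniformly for sizes $k\in[\ell,\ell_1]$. Write $\Psi_k$ for $\Psi$ at size $k$. Then $\Psi_{k+1}(x)/\Psi_k(x)=\pi\lambda x^2/(k+1)$, the maximum of $\Psi_k$ is at $s_k$, and $s_{k+1}/s_k=1+O(1/k)$. Therefore
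\[
\frac{\Phi_{k+1}}{\Phi_k}=\frac{s_k}{1+s_k}\Bigl(1+O\bigl((k\bs)^{1/3}/k\bigr)\Bigr)=\frac{s_k}{1+s_k}\bigl(1+o(1/\bs)\bigr).
\]
This ratio is at most $1-c/\bs$ throughout, and equals $(s/\bs)(1+o(1/\bs))$ when $k-\ell=O(\bs)$. So $\sum_{k=\ell}^{\ell_1}\Phi_k\sim\bs\,\Phi_\ell$. This sum is $o(1)$, because $\ell/\bs=\pi\lambda s$ is much larger than $T$.

For $k>\ell_1$ we have $p_k\ge2\pi(2s+C_1)$, whereas $\Phi_\ell\ge e^{-2\pi\lambda s-C\lambda}$. By Theorem~\ref{thm:all}, whose proof does not use the present theorem, $\sum_{\ell_1<k\le n/2}\pr(K_k>0)=o(\Phi_\ell)$ if $C_1$ is large. This proves the upper bounds.

For the lower bounds, condition on a regular component $Y$ with size in $[\ell,\ell_1]$. The other vertices are uniform outside $S=S(Y)$. We claim that the expected number of further regular components $Y'$ with size $k\in[\ell,\ell_1]$ is $o(1)$. Put $S'=S(Y')$. Those with $S'\cap S=\emptyset$ contribute at most $(1+o(1))\sum\Phi_k=o(1)$.

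Suppose that $S'$ meets $S$. The boundary points of $Y'$ are $o(1)$-dense along the inner circle of $S'$ and lie outside $S$, and $S'$ does not contain $Y$. By Lemma~\ref{lem:tame}, $S\cap S'$ lies in a lens of width $1+o(1)$, so $|S\cap S'|\le(2+o(1))(1+s_k)$. The value of $q$ at size $k$ is at most $e^{-\pi\lambda(1+s_k)+o(\lambda)}$. So these $Y'$ contribute at most $\lambda^Ce^{-(\pi-2-o(1))\lambda}=o(1)$, and the claim holds.

Let $R$ count the regular components of size $\ell$, or those with size in $[\ell,\ell_1]$. In both cases $\ex[R(R-1)]=o(\ex R)$, and so $\pr(R>0)\ge\ex R-\frac12\ex[R(R-1)]\sim\ex R$.
\end{proof}

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

Write $p=p_\ell$. We work with a Poisson process of intensity $\lambda$ on the torus, for which we use the Mecke formula and the Harris inequality (see~\cite{LP18}). Conditioned on having $n$ points, an event of probability $\Theta(n^{-1/2})$, the process becomes $\mathcal X$. Tessellate the torus with equal \emph{squares} of side between $1/10$ and $1/5$. The substitution $u(t)=\lambda^{-1/3}v(\lambda^{1/3}t)$ turns the weight of a path $v$, defined in the proof of Lemma~\ref{lem:saw}, into
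\begin{equation}\label{eq:weight}
\exp\Bigl(-\frac\lambda2\int u^2\,dt\Bigr)\prod\lambda b_i\,db_i\,dt_i .
\end{equation}
We prove the two bounds separately.

\begin{lem}\label{lem:upper}
Let $L$ be a large fixed integer and $\eps=1/L$. Then
\[
\log\pr(K_\ell>0)\le-\lambda p+(\tau+C\eps)\lambda^{1/3}p+C_L\log n ,
\]
where $C$ does not depend on $L$.
\end{lem}

\begin{proof}
We may assume that $p$ exceeds a large constant depending on $L$. It is enough to bound the probability that the Poisson process has a component $\Gamma$ of size $\ell$ and at least $n/2$ other points.
\setcounter{pt}{0}
\begin{pt}
We first discard small holes. Put the components of the complement of $H=H(\Gamma)$ into \emph{groups}, two being in the same group if they are linked by a chain of components with gaps at most $10$. Let $U$ be $H$ together with all groups of diameter at most $\lambda$. The set $W=\{0<\dist(\cdot,U^c)<1\}$ lies in $H$ and misses $\Gamma$, so it contains no point of the process.

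By Chernoff bounds, the following two statements hold except with probability $\exp(-n^{2/3})=o(e^{-\lambda p})$. First, at most $n^{1-c}$ squares are empty. Second, any set of at most two fifths of the squares contains fewer than $n/2$ points. By (F5), every point of $\partial H$ is within distance $1$ of an empty square. So the $(\lambda+1)$-neighbourhood of $\partial H$ has area $o(n/\lambda)$. At least two fifths of the squares meet $H^c$, and we conclude that
\begin{equation}\label{eq:outside}
|U^c|\ge(2/5-o(1))\,n/\lambda .
\end{equation}

Let $J$ be the set of squares within distance $10$ of $\partial U$. By (F5), $|J|\le C|W|$. Suppose that a connected cluster of $J$ has diameter at most $\lambda$. If every curve of $\partial U$ in it enclosed a hole, these holes would make up groups that have been discarded. So one curve encloses $H$, and $H$ has diameter at most $\lambda$. Thus either $J$ lies in a disc of radius $O(\lambda)$, or each of its clusters has at least $\lambda$ squares. In both cases there are at most $n\lambda^{Cj}$ possible sets $J$ of size $j$.

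Let $Y$ be the set of the $m$ boundary points of $U$. The set $U^c$ is a union of components of $H(Y)^c$, so by (F4) there are at most $2^{6m+1}$ choices of $U$ given $Y$. By the Mecke formula, it is enough to bound
\begin{equation}\label{eq:mecke}
\sum_m\frac{\lambda^m}{m!}\int\sum_Ue^{-\lambda|W|}\,\pr\bigl(\mathrm{Poisson}(\lambda|U|)\ge\ell-m\bigr)\,dY,
\end{equation}
summed over the sets $U$ with the properties just described. Lemma~\ref{lem:exposed} gives, for $k\ge1$,
\begin{equation}\label{eq:entropy}
\sum_m\frac{(e\lambda)^m}{m!}\int\#\{U:|W|\le k\}\,dY\le n\,e^{C\lambda^{1/3}k}.
\end{equation}
Hence the terms with $|W|>(1+\eps)p$ or $m>\lambda p$ contribute at most $n^Ce^{-\lambda p}$, and we drop them.
\end{pt}

\begin{pt}
Next we apply the isoperimetric inequality. Let $F=\min(1,\dist(\cdot,U^c))$, so that $|\nabla F|$ is almost everywhere the indicator of $W$. For a set $A$, put
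\[
\cD(A)=|W\cap A|-\Bigl|\int_A\nabla F\Bigr|=\min_{|d|=1}\int_{W\cap A}(1-d\cdot\nabla F).
\]
This is non-negative and superadditive. Let $h=L^3$, let $F_h$ be the average of $F$ over discs of radius $h$, and define
\[
\Delta=\frac1{\pi h^2}\int\cD(\BB(x,h))\,dx=|W|-\int|\nabla F_h| .
\]
For disjoint sets $A_j$ of diameter at most $4L^2$, superadditivity gives
\begin{equation}\label{eq:super}
\Delta\ge(1-8\eps)\sum\cD(A_j).
\end{equation}

On our torus, a set of area $x$ has perimeter at least $2\min\{\sqrt{\pi x},\sqrt{\pi(n/\lambda-x)},1/r\}$; see~\cite{HHM99}. By (F5), each set $\{F_h>t\}$ with $0<t<1$ differs from $U$ by an area of at most $C_Lp$. The coarea formula and~\eqref{eq:outside}, with $2/5>1/\pi$, therefore give
\[
|W|-\Delta\ge P:=\min\Bigl\{p,\ 2\sqrt{\pi(|U|-C_Lp)_+}\Bigr\}.
\]
Suppose that $p-P$ exceeds a large constant depending on $L$. Then $|U|\le P^2/(4\pi)+C_Lp$, while $(\ell-m)/\lambda\ge p^2/(4\pi)-p$. For $k\ge x$ we have $\pr(\mathrm{Poisson}(x)\ge k)\le\exp(-(\sqrt k-\sqrt x)^2)$. So the probability in~\eqref{eq:mecke} is at most $e^{-c\lambda(p-P)^2}\le e^{-\lambda(p-P)}$.

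In every case, then, the summand in~\eqref{eq:mecke} is at most $\exp(-\lambda p-\lambda\Delta+C_L\lambda)$. By~\eqref{eq:entropy} we may also drop the terms with $\Delta>\lambda^{-3/5}p$. It remains to show that the other terms satisfy
\begin{equation}\label{eq:goal}
\sum_m\frac{\lambda^m}{m!}\int\sum_Ue^{-\lambda\Delta}\,dY\le n\exp\bigl((\tau+C\eps)\lambda^{1/3}p\bigr).
\end{equation}
\end{pt}

\begin{pt}
We now show that most of $\partial U$ is nearly straight. Call $\gamma\in\partial U$ \emph{flat} if $\cD(\BB(\gamma,2L^2))\le\lambda^{-1/2}$. By~\eqref{eq:super}, the points that are not flat can be covered by $2\lambda^{1/2}\Delta=o(p)$ discs of radius $4L^2$.

Let $\gamma$ be flat, and let $d$ be the minimizing direction. Consider a stick of an arc inside $\BB(\gamma,2L^2-1)$, with direction $d'$ towards its centre. Along it $F$ increases from $0$ to $1$. Integrate $d'\cdot\nabla F$ over the rectangle of width $\delta=\lambda^{-1/4}$ around the stick. Since $F$ is $1$-Lipschitz, the Cauchy--Schwarz inequality gives
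\[
\delta(1-\delta)\le\delta\,(d\cdot d')_++(2\delta\lambda^{-1/2})^{1/2}.
\]
Hence $d'=d+o(1)$. Consider the box of side $2L^2$ centred at $\gamma$ and aligned with $d$. There $\partial U$ consists of graphs of slope $o(1)$, all with $U$ on the same side, so it is a single graph. Its arcs and jumps have size $o(1)$. The centres advance strictly along this graph, so each centre within distance $L+5$ of $\gamma$ has only one arc in $\partial U$.

In particular, a curve shorter than $L^2$ has no flat point. Cut each longer curve into \emph{pieces} of length $L+3$ and one remainder. A piece is \emph{clean} if it starts at a flat point. Its \emph{core} is then the part of length $L$ that starts at the first corner after the first unit of length.

Let $A_j$ be the union of the arc sectors and triangles of the $j$th clean piece. By (F1) these sets lie in $W$ and are disjoint, up to null sets. Each has area at least $L$, so there are at most $(1+\eps)p/L$ clean pieces. On $A_j$ the gradient of $F$ points along the sticks. So for a suitable $\psi$, the function $u=\varphi-\psi$ is $o(1)$ on the piece, and
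\[
\cD(A_j)\ge\frac{1-o(1)}4\Bigl(\int u^2\,dt+\sum_i\int_{u(t_i+)}^{u(t_i-)}x^2\,dx\Bigr).
\]
Let $\chi$ be a $1$-Lipschitz function with values in $[0,1]$, equal to $1$ on the core and to $0$ at the ends of the piece. Differentiating $\chi u^3/3$ shows that the sum over $i$ is at least $\int\chi u^2+\int\chi'u^3/3$. Therefore
\begin{equation}\label{eq:core}
\cD(A_j)\ge\frac{1-o(1)}2\min_\psi\int_{\text{core}}(\varphi-\psi)^2\,dt .
\end{equation}
\end{pt}

\begin{pt}
Finally we integrate. Assign to each core the centres of the arcs that meet at its corners, and let $Y_0$ be the set of the remaining boundary points. Fix $J$, at the cost of a factor $n\lambda^{Cp}$.

The curve $\partial U$ has length at most $2|W|$, by (F1). The points of $Y_0$ lie near the ends of clean pieces, near remainders, or within distance $L+4$ of points that are not flat. So they occupy at most $C\eps p$ squares, which can be chosen in at most $2^{|J|}$ ways.

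Given $Y$ and the cores, a component of $H(Y)^c$ that borders a circle of a core belongs to $U^c$ exactly when it borders a corner of a core. The other components are components of $H(Y_0)^c$. So there are at most $2^{6|Y_0|+1}$ choices for $U$. By Lemma~\ref{lem:exposed}, $Y_0$ and $U$ together contribute a factor of at most $C^p\exp(C\eps\lambda^{1/3}p)$.

A core is described by its first centre, by the normal angle and the jump at its first corner, and by its later corners $(t_i,b_i)$. We use (F3), \eqref{eq:super} and~\eqref{eq:core}. At the cost of a factor $O(\lambda^{1/2})$, we replace the minimum over $\psi$ by an integral. Then a core starting in a given square contributes at most
\begin{equation}\label{eq:free}
\lambda^C\int\exp\Bigl(-(1-9\eps)\frac\lambda2\int_0^Lu^2\,dt\Bigr)\,du(0)\prod\lambda b_i\,db_i\,dt_i ,
\end{equation}
integrated over paths with $|u|\le1$. Without the exponential, the integral is at most $e^{CL\lambda^{1/3}}$, since $\sum b_i\le L+2$.

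With $1$ in place of $1-9\eps$, the integrand is the weight~\eqref{eq:weight}. Cut the rescaled path at its first and last zeros. A middle part of positive duration $t$ has density $\sum_{k\ge1}f^{*k}(t)=O(e^{\tau t})$. Each end, or the whole path if it has no zero, consists of at most one positive part, one jump and one negative part. The positive and negative parts have total weight at most $1$, as in Lemma~\ref{lem:saw}. So the integral is at most $\lambda^Ce^{\tau L\lambda^{1/3}}$ for large $n$.

By H\"older's inequality, \eqref{eq:free} is at most $\lambda^C\exp((\tau+C\eps)L\lambda^{1/3})$. There are at most $(1+\eps)p/L$ cores, and their starting squares contribute $\sum_j|J|^j/j!\le C^p$. Multiplying all these factors gives~\eqref{eq:goal}.\qedhere
\end{pt}
\end{proof}

\begin{lem}\label{lem:lower}
We have $\log\pr(K_\ell>0)\ge-(\lambda-\tau\lambda^{1/3})p-Cp\log\lambda-C\log n$.
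\end{lem}

\begin{proof}
If $p$ is bounded, then $\ell=O(\lambda)$. With probability $n^{-O(1)}$, a given disc of diameter $1$ contains exactly $\ell$ vertices and no other vertex is within distance $1$ of it. So we assume that $p$ exceeds a large constant.
\setcounter{pt}{0}
\begin{pt}
We first build a unit length of boundary. A \emph{cell} is a copy of $[0,1]\times[-1,2]$, with \emph{base} $[0,1]\times\{0\}$. Put $d=\min(x,1-x)$. The cell is \emph{split} if each of its points $(x,y)$ is either \emph{lower}, meaning $y<d^2/2$, or \emph{upper}, meaning $y>1-d^2/2$, and no lower point is adjacent to an upper one. This is a decreasing event. We claim that its probability is at least $\lambda^{-C}\exp(-\lambda+\tau\lambda^{1/3})$.

For $x_0\in[1-1/\lambda,1]$, apply Lemma~\ref{lem:saw}(a) with $2\pi T=\lambda^{1/3}x_0$, and keep the periodic paths with $w\in\Omega_M$ and $|\bar w|\le1/\lambda$. They all have a zero. Moving a zero to the origin loses a factor of at most $2\pi T$. Rescale, integrate over $x_0$, and keep the best value of $m$. We obtain a family of paths $u$ on intervals $[0,x_0]$, each with $m$ jumps, such that
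\[
u(0)=u(x_0)=0,\qquad\sup|u|=o(1),\qquad\Bigl|\int u\Bigr|\le1/\lambda .
\]
Their total weight~\eqref{eq:weight} is at least $\lambda^{-C}e^{\tau\lambda^{1/3}}$.

Extend $u$ by zero, and put
\[
F(x)=-\int_0^xu,\qquad F^-(x)=\min_{x'}\bigl(F(x')+(x-x')^2/2\bigr).
\]
The function $F+x^2/2$ is convex. Between jumps $F$ is a parabola with apex $(x-u,F+u^2/2)$. As $u$ also runs through its jumps, this point traces the graph of $F^-$. Hence
\[
\int_0^{x_0}F^-=\sum b_iF(t_i)+\frac12\int u^2=\int_0^{x_0}F-\frac12\int u^2 .
\]
The apex that follows the $i$th jump has area element $b_i\,db_i\,dt_i$.

Let $\delta=2/\lambda$. Require the process to have points at these $m$ apexes, lowered by $\delta$, and no point of the cell with $F^--\delta<y<1+F+\delta$. The probability density of this event is~\eqref{eq:weight} times $e^{-\lambda-4}$.

The events for different paths are disjoint. Indeed, on $[0,x_0]$ the function $F-\delta$ is the upper envelope of the parabolas with apexes at $(0,-\delta)$ and at the points of the cell with $y<1/2$, and $x_0$ is the abscissa of the apex after its $m$th break.

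On each of these events the cell is split. First, $F^-\le d^2/2+1/\lambda$ and $F\ge-d^2/2-1/\lambda$, so each point is lower or upper. Second, a lower point $(x,y)$ and an upper point $(x',y')$ satisfy $y'-y>1-(x-x')^2/2$, so their distance exceeds $1$. This proves the claim.
\end{pt}

\begin{pt}
Next we join cells. Let $\Pi$ be a regular polygon with unit sides if $\ell\le n/\pi$, and a horizontal strip otherwise. Choose it so that $\ell-\lambda|\Pi|$ lies between $C_0\lambda p$ and $C\lambda p$, where $C_0$ is a large absolute constant. Its perimeter is at most $p$. Place cells along $\partial\Pi$, with their bases on $\partial\Pi$ and the $y$-axis pointing outwards. The points outside $\Pi$, within distance $1$ of it, and in no cell form a set of area at most $\pi$.

Suppose that this set contains no point of the process and that all cells are split. Call a point of the process \emph{inner} if it lies in $\Pi$ or is lower in some cell. We claim that no inner point is adjacent to a point $x'$ that is not inner.

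Suppose that $x'$ is within distance $1$ of some $z\in\Pi$. Then $x'$ is an upper point of a cell, and $z$ has $y\le0$ in its coordinates. Since $d^2+(1-d^2/2)^2\ge1$, the point $z$ lies in that cell, strictly between its vertical sides. So $z$ is not an endpoint of a base. It is not a point of the process either, because the cell is split. It remains to consider a lower point with $0<y<d^2/2$. The part of its unit disc outside its cell lies within distance $1$ of an endpoint of the base. So this point is not adjacent to $x'$.
\end{pt}

\begin{pt}
Finally we adjust the size. The \emph{depth} of a square in $\Pi$ is its distance from $\partial\Pi$. Let $R_2$ be the union of the squares of depth between $2$ and $\lambda$. For the strip, add one column of squares joining its two halves, so that $R_2$ is connected. Let $R_3$ be the union of the remaining squares of depth greater than $\lambda$, and let $R_1$ be the rest of the $2$-neighbourhood $\Pi^+$ of $\Pi$. Let $R_0\subset R_2$ consist of the squares of depth between $4$ and $\lambda-2$. Then $|R_1|=O(p)$, $|R_2|=O(\lambda p)$ and $|R_0|\ge cp\min(p,\lambda)$.

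In $R_1$ we require the events of Part 2, and at most $2\lambda|R_1|$ points. By the Harris inequality this has probability at least $\frac12e^{-\pi\lambda}(\lambda^{-C}e^{-\lambda+\tau\lambda^{1/3}})^p$. Independently, we require the following.
\begin{enumerate}
\item[(i)] Every point of $R_3$ is joined to a point of $R_2$ by a path in $R_2\cup R_3$, and the number of points in $R_3$ is within $\lambda p$ of its mean.
\item[(ii)] Every square of $R_2$ is occupied.
\item[(iii)] The numbers of points in $R_2$ and in $R_0$ are within $\lambda p$ of their means.
\end{enumerate}
By Proposition~\ref{prop:known}, the graph on the whole Poisson process is connected with probability at least $c$. With Chebyshev's inequality, this shows that (i) has probability at least $c$. Event (ii) has probability $e^{-o(p)}$. Given the points in $R_3$, both events are increasing, so they are positively correlated. Event (iii) fails with probability $O(e^{-cp})$. Hence all three hold with probability at least $e^{-Cp}$.

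On these events, one component $\Gamma$ contains all points of $R_2\cup R_3$ and consists of inner points. Its size is within $C_0\lambda p$ of $\lambda|\Pi|$, so $j=\ell-|\Gamma|$ lies between $0$ and $C\lambda p$. Keep the most likely value of $j$, and add $j$ uniform points in $R_0$. By (ii), this makes $|\Gamma|=\ell$.

Put $\Lambda=\lambda|R_0|$. The modified process has density at most $(k/\Lambda)^j$ with respect to the Poisson process, where $k$ is its number of points in $R_0$. By (iii) this is at most
\[
(1+C\lambda p/\Lambda)^j\le\exp(C\lambda p^2/|R_0|)\le e^{C(\lambda+p)},
\]
so the probability drops by at most this factor.

The points outside $\Pi^+$ do not affect $\Gamma$, and their mean number is at least $n/3$. The number of points in $\Pi^+$ is within $C\lambda p$ of its mean. So the total equals $n$ with conditional probability at least $n^{-1}\exp(-C(\lambda p)^2/n)\ge n^{-C}$. Multiplying all these factors proves the lemma.\qedhere
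\end{pt}
\end{proof}

Since $\log\lambda=o(\lambda^{1/3})$ and $L$ is arbitrary, Theorem~\ref{thm:all} follows from Lemmata~\ref{lem:upper} and~\ref{lem:lower}.

\section{Proof of Corollary~\ref{cor}}\label{sec:cor}

If $\ell^2=o(\log n)$, then $s\sim\ell/\log n$ and $\ell s\to0$. Hence
\[
\Bigl(\frac s{1+s}\Bigr)^\ell=\Bigl(\frac{\ell}{\pi\lambda(1+s)^2}\Bigr)^\ell\sim\Bigl(\frac\ell{\log n}\Bigr)^\ell,
\]
and $1+s$ may be replaced by $1$ elsewhere in $\Phi_\ell$. Stirling's formula gives the first statement. The second holds because $s\to0$ exactly when $\ell=o(\log n)$.

For the third, recall from the proof of Theorem~\ref{thm:main} that the components of size $\ell$ which are not regular have expected number $o(\Phi_\ell)$. By Lemma~\ref{lem:tame}, a regular component lies in a disc of radius $(1+o(1))s$. Its boundary points are $o(s)$-dense along the circumference, since $b_i\le2\rho\|w\|_\infty=o(s)$. So its diameter, and the largest distance from its leftmost vertex, are both $(2+o(1))s$ in units of $r$. As $s(1+s)\to x$, the values $2s=\eps$ and $2s=1$ correspond to $x=\eps(2+\eps)/4$ and $x=3/4$.\qed

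\end{document}
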